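\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ch}{\mathrm{H}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\BUC}{\mathrm{BUC}}
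\newcommand{\step}[1]{\par\medskip\noindent\underline{\it Step #1.}\quad}

\begin{document}

\title{A Short Proof of Wellposedness for Fully Nonlinear Elliptic\\
Path Dependent Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Ren's comparison and wellposedness theorems for elliptic path-dependent PDE's with Dirichlet data, and removes his assumption on the path-frozen equations. For comparison, we maximize a subsolution over the short continuations of a path with prescribed end point, and apply the finite-dimensional comparison principle once, on one ball. For existence, we pass to the limit in a monotone scheme. Optimal stopping under nonlinear expectation is not used.
\end{abstract}

\noindent{\bf Key words:} Path-dependent PDE's, viscosity solutions, Dirichlet problem, comparison principle, variational principle, monotone scheme.

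\medskip
\noindent{\bf AMS subject classifications:} 35D40, 35J60, 35R15, 60H30.

\section{Introduction}

In this paper, we return to the Dirichlet problem for the elliptic path-dependent PDE (PPDE)
\begin{equation}\label{ppde}
-G\big(\om,u,\pa_\om u,\pa^2_{\om\om}u\big)=0\quad\mbox{on }\cQ,
\qquad u=\xi\quad\mbox{on }\pa\cQ .
\end{equation}
Here $\cQ$ consists of the stopped paths that stay in a bounded convex domain $Q\subset\R^d$, and the data are invariant under changes of time.

The derivatives in \eqref{ppde} come from the calculus of Dupire \cite{Dupire} and Cont and Fourni\'e \cite{CF}. Viscosity solutions of parabolic PPDE's were introduced by Ekren, Keller, Touzi and Zhang \cite{EKTZ} and by Ekren, Touzi and Zhang \cite{ETZ1,ETZ2}, with test functions that are tangent in mean under a family $\cP^L$ of semimartingale measures. Ren \cite{Ren} carried this notion over to \eqref{ppde} and proved comparison, existence and uniqueness among bounded uniformly continuous functions. His proof first compares viscosity semisolutions with piecewise smooth ones, through the optimal stopping theory of \cite{ETZos}. It then solves an infinite system of path-frozen Dirichlet problems, coupled through their boundary values, and glues together smooth approximations of their solutions. That such approximations exist is an additional hypothesis, Assumption 4.1 of \cite{Ren}.

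We prove the same theorems without this hypothesis and without any of these steps. Apart from basic stochastic calculus, the only result we quote is the comparison principle for a second order PDE with constant coefficients on a ball.

The idea for comparison is the following. Given a subsolution $u$, a supersolution $v$ and a small $r>0$, we maximize $u(\om)-v(\om')$ over the pairs of paths which have the same end point and are at distance at most $2r$. This set of pairs is preserved if the two paths are continued by two \emph{different} paths of size at most $r$ with a common end point. We may therefore optimize over the two continuations separately. For a nearly optimal pair, this gives two functions on a ball of $\R^d$,
\[
U(x)=\sup_{\|\eta\|\le r,\ \eta_\infty=x}u(\om\ot\eta),
\qquad
V(x)=\inf_{\|\eta\|\le r,\ \eta_\infty=x}v(\om'\ot\eta),
\]
whose difference is nearly maximal at the center. An elementary variational lemma shows that $U$ and $V$ are a sub- and a supersolution in the usual sense, up to an error that vanishes with $r$. If $u\le v$ failed, this would contradict the classical comparison principle.

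Existence is proved independently. We write $G$ as an inf-sup of affine operators, and replace each of these by a difference quotient along a Brownian motion with constant coefficients. The resulting scheme is solved by the contraction principle, and its solutions are asymptotically equicontinuous. The viscosity property of a limit can be read off the scheme, because choosing a nearly optimal coefficient at each step defines a measure in $\cP^L$.

We know of no other proof of Ren's theorems, but several of our tools have precedents. The closest work in strategy is that of Ren, Touzi and Zhang \cite{RTZ}, who compare semisolutions of parabolic PPDE's by turning them into finite-dimensional ones. They rely on optimal stopping, and require continuity for an $L^p$ distance on paths, which excludes the running maximum. Ekren and Zhang \cite{EZ} also use finite-dimensional viscosity theory, within a smaller class of pseudo-Markovian solutions, and Ren and Rosestolato \cite{RR} work with a modified definition. Maximizing over all but finitely many variables is a device of Lions \cite{Lions}. Zhou \cite{Zhou} brought it to the path space, for a notion of solution based on pointwise tangency. For that notion, the variational principle of Borwein and Preiss \cite{BP} is applied with smooth gauge functionals on paths in \cite{CR,TZ,Zhou}; see \cite{ZhouEll} for an elliptic equation with infinite delay. Our Lemma \ref{lem:var} is a variant of the Borwein--Preiss iteration in which only the end point is penalized, so that no such functional is needed. On the side of existence, inf-sup representations of nonlinear operators go back to Evans \cite{Evans}, and approximation by piecewise constant controls is used by Fleming and Souganidis \cite{FS}. Monotone schemes are studied in \cite{BS,KT} for PDE's and in \cite{RT,ZZ} for parabolic PPDE's.

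The paper is laid out as follows. Section \ref{sec:prelim} fixes the notation, Section \ref{sec:def} recalls the notion of solution, and Section \ref{sec:main} states the two theorems. Comparison is proved in Section \ref{sec:comp} and existence in Section \ref{sec:exist}. Two routine lemmas are proved in the appendix, Section \ref{sec:app}.

\section{Preliminary}\label{sec:prelim}

Let $\Om$ be the space of continuous paths $\om:\R^+\to\R^d$ with $\om_0=0$, and $\|\om\|:=\sup_t|\om_t|$. We write $B$ for the canonical process, $(\cF_t)$ for its filtration, $B^\tau:=B_{\tau\wedge\cdot}$ for the stopped path, and $\zero$ for the null path. The open and closed balls of radius $r$ around $0\in\R^d$ are $O_r$ and $\ol O_r$. The space of symmetric matrices is $\Sym^d$, with $a:\gamma=\tr(a\gamma)$ and with the operator or the Euclidean norm.

Let $\Om^e\subset\Om$ be the set of eventually constant paths. For $\om\in\Om^e$, let $\bar t(\om)$ be the first time from which $\om$ is constant, and $\om_\infty$ its end point. On $\Om^e$ we use the concatenation, which is associative, and the Fr\'echet pseudo-distance:
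\[
(\om\ot\eta)_t:=\om_t+\eta_{(t-\bar t(\om))^+},
\qquad
d^e(\om,\om'):=\inf_\ell\,\sup_{t\ge0}|\om_{\ell(t)}-\om'_t| ,
\]
where $\ell$ runs over the increasing bijections of $\R^+$. Clearly $|\om_\infty-\om'_\infty|\le d^e(\om,\om')\le\|\om-\om'\|$ and $d^e(\om,\zero)=\|\om\|$, and $(\Om^e,d^e)$ is separable. Continuity and Borel measurability on $\Om^e$ always refer to $d^e$. In particular, a Borel function is \emph{time-invariant}: it takes equal values at paths whose distance is zero. As in \cite{Ren}, moduli of continuity are taken nondecreasing and concave.

\begin{lem}\label{lem:concat}
For all $\om,\om',\eta,\eta'\in\Om^e$,
\[
d^e(\om\ot\eta,\om'\ot\eta')\le\max\big\{d^e(\om,\om'),\ |\om_\infty-\om'_\infty|+d^e(\eta,\eta')\big\}.
\]
In particular, $\ot$ is continuous, $d^e(\om\ot\eta,\om)\le\|\eta\|$, and $d^e(\om\ot\eta,\om'\ot\eta)\le d^e(\om,\om')$.
\end{lem}

For $L\ge1$, define
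\[
K_L:=\big\{k=(b,a)\in\R^d\times\Sym^d:\ |b|\le L,\ L^{-1}I_d\le a\le LI_d\big\},
\qquad
k\cdot q:=b\cdot z+a:\gamma\quad\mbox{for }q=(z,\gamma).
\]
The family $\cP^L$ consists of the probability measures on $\Om$ under which, possibly on an enlarged space, $B=\int_0^\cdot b_t\,dt+M$ for a martingale $M$ with $d\langle M\rangle_t=2a_t\,dt$, and the \emph{coefficients} $k_t=(b_t,a_t)$ take values in $K_L$. This is the family of \cite{Ren}, whose diffusion coefficient is $\sqrt{2a_t}$. We localize with the stopping times
\[
\ch_\e:=\e\wedge\inf\{t\ge0:|B_t|\ge\e\}.
\]

\begin{lem}\label{lem:est}
Let $\Prob\in\cP^L$ and let $\tau$ be a stopping time. With constants $C$, $C_R$ and $c_\e>0$ that do not depend on $\Prob$ or $\tau$, we have:

\noindent{\rm (i)}\quad $\E^\Prob\|B^\tau\|\le C\big(\E^\Prob\tau+\sqrt{\E^\Prob\tau}\big)$;

\noindent{\rm (ii)}\quad $L^{-1}\E^\Prob\tau\le\E^\Prob|B_\tau|^2\le\E^\Prob\|B^\tau\|^2\le C\,\E^\Prob\tau$, if $\tau\le\ch_\e$ with $\e\le1/(2L^2)$;

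\noindent{\rm (iii)}\quad $\E^\Prob\ch_\e\ge c_\e$ for every $\e>0$;

\noindent{\rm (iv)}\quad $\E^\Prob\tau\le C_R\,\delta$, if $0<\delta\le R$ and $-R\le\nu\cdot B_t\le\delta$ up to time $\tau$ for some unit vector $\nu$.
\end{lem}

\section{Fully nonlinear elliptic PPDE's}\label{sec:def}

Fix an open, bounded and convex set $Q\subset\R^d$ containing $0$. Let $\cQ$ be the set of paths of $\Om^e$ with values in $Q$, and $\pa\cQ$ the set of those whose first exit time from $Q$ is $\bar t(\om)$. We set $Q^\om:=Q-\om_\infty$. A function in $\BUC(\cQ)$, that is, a bounded and uniformly continuous one, is always extended to $\pa\cQ$ by continuity.

The following is Assumption 3.1 of \cite{Ren}. We often write $q$ for the pair $(z,\gamma)$.

\begin{assum}\label{assum}
For some constants $C_0,L_0>0$, the function $G:\Om^e\times\R\times\R^d\times\Sym^d\to\R$ satisfies:

\noindent{\rm (i)}\quad $|G(\om,0,0,0)|\le C_0$;

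\noindent{\rm (ii)}\quad $G(\om,y,z,\gamma)-G(\om,y,z,\gamma')\ge L_0^{-1}\tr(\gamma-\gamma')$ for $\gamma\ge\gamma'$;

\noindent{\rm (iii)}\quad $G$ is $L_0$-Lipschitz in each of $y,z,\gamma$, and $|G(\om,y,q)-G(\om',y,q)|\le\rho(d^e(\om,\om'))$ for a modulus $\rho$;

\noindent{\rm (iv)}\quad $G(\om,y,q)-G(\om,y',q)\ge\lambda(y'-y)$ for $y\le y'$, where $\lambda$ is continuous, strictly increasing, and $\lambda(0)=0$.
\end{assum}

Conditions (ii) and (iii) force $L_0\ge1$. Enlarging $\rho$, we use it also as a modulus for $\xi$ and for the semisolutions under discussion.

A continuous function $\varphi$ on a neighborhood of $\zero$ in $\Om^e$ is called \emph{smooth} if there are continuous functions $\pa_\om\varphi$ and $\pa^2_{\om\om}\varphi$, with values in $\R^d$ and $\Sym^d$, such that
\begin{equation}\label{ito}
d\varphi(B^t)=\pa_\om\varphi(B^t)\cdot dB_t+\tfrac12\,\pa^2_{\om\om}\varphi(B^t):d\langle B\rangle_t
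\end{equation}
until $B$ leaves some ball $O_\e$, almost surely under every measure in $\bigcup_L\cP^L$. We abbreviate $J\varphi:=(\pa_\om\varphi,\pa^2_{\om\om}\varphi)$. By It\^o's formula, a $C^2$ function of the end point is smooth, with its usual derivatives.

For $u\in\BUC(\cQ)$ and $\om\in\cQ$, let $\ul\cA^Lu(\om)$ be the set of smooth $\varphi$ such that, for some (hence every smaller) $\e>0$,
\begin{equation}\label{test}
\E^\Prob\big[u(\om\ot B^\tau)-\varphi(B^\tau)\big]\le u(\om)-\varphi(\zero)
\quad\mbox{for all }\Prob\in\cP^L\mbox{ and all stopping times }\tau\le\ch_\e .
\end{equation}
The reverse inequality defines $\ol\cA^Lu(\om)$. These are the test functions of \cite{Ren}, with the Snell envelopes written out.

\begin{defn}
A function $u\in\BUC(\cQ)$ is a \emph{$\cP^L$-viscosity subsolution} (resp.\ \emph{supersolution}) of \eqref{ppde} if
\[
G\big(\om,u(\om),J\varphi(\zero)\big)\ge0\quad(\mbox{resp. }\le0)
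\qquad\mbox{for all }\om\in\cQ\mbox{ and }\varphi\in\ul\cA^Lu(\om)\quad(\mbox{resp. }\ol\cA^Lu(\om)).
\]
It is a \emph{$\cP^L$-viscosity solution} if it is both.
\end{defn}

\section{Main results}\label{sec:main}

\begin{thm}[Comparison]\label{thm:comp}
Under Assumption \ref{assum}, let $L\ge1$, and let $u,v\in\BUC(\cQ)$ be a $\cP^L$-viscosity subsolution and supersolution of \eqref{ppde}. Then $u\le v$ on $\pa\cQ$ implies $u\le v$ on $\cQ$.
\end{thm}

\begin{thm}[Wellposedness]\label{thm:well}
Under Assumption \ref{assum}, for every $\xi\in\BUC(\pa\cQ)$ and $L\ge L_0$, there is exactly one $\cP^L$-viscosity solution $u\in\BUC(\cQ)$ of \eqref{ppde} with $u=\xi$ on $\pa\cQ$.
\end{thm}

\begin{rem}
These are Theorems 4.3 and 4.4 of \cite{Ren} (in the numbering of the arXiv version), with Assumption 4.1 of that paper deleted. The condition $L\ge1$ is implicit there, since $\cP^L$ is empty for $L<1$.
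\end{rem}

\section{Comparison result}\label{sec:comp}

\subsection{Reduction to finite dimension}

For $g:\R^d\times\Sym^d\to\R$ and $U\in C(\ol O_r)$, we write $g[U]\ge c$ (resp.\ $g[U]\le c$) when this inequality holds in the viscosity sense of Crandall and Lions. That is, $g(\pa_x\phi,\pa^2_{xx}\phi)(x)\ge c$ (resp.\ $\le c$) whenever $\phi$ is $C^2$ and $U-\phi$ has a local maximum (resp.\ minimum) at $x\in O_r$.

\begin{prop}\label{prop:proj}
Let $\om\in\cQ$ and $\ol O_r\subset Q^\om$. If $u\in\BUC(\cQ)$ is a $\cP^L$-viscosity subsolution, then
\[
U(x):=\sup\big\{u(\om\ot\eta):\ \eta\in\Om^e,\ \|\eta\|\le r,\ \eta_\infty=x\big\}
\]
is continuous on $\ol O_r$, and $G(\om,u(\om),\cdot)[U]\ge-(1+L_0)\rho(r)$. If $v\in\BUC(\cQ)$ is a $\cP^L$-viscosity supersolution, then the corresponding infimum $V$ is continuous, and $G(\om,v(\om),\cdot)[V]\le(1+L_0)\rho(r)$.
\end{prop}

The supremum need not be attained. The next lemma replaces an almost maximal path by a continuation of it at which a second order bound holds.

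\begin{lem}\label{lem:var}
Let $s>0$, and let $f$ be a continuous function on $\{\eta\in\Om^e:\|\eta\|\le s\}$ with $f\le f(\zero)+s^3/16$. Then there are $\eta^*\in\Om^e$ and $p\in\R^d$, with $\|\eta^*\|\le s$, $|\eta^*_\infty|\le s/2$ and $|p|\le2s^2$, such that
\[
f(\eta^*\ot\zeta)\le f(\eta^*)+p\cdot\zeta_\infty+2s|\zeta_\infty|^2+4\|\zeta\|^3
\qquad\mbox{for all }\zeta\in\Om^e\mbox{ with }\|\zeta\|\le s/2 .
\]
\end{lem}

\begin{proof}
Put $s_n:=2^{-n}s$. We construct paths $\eta^n$, starting from $\eta^0=\zero$. With the notation
\[
x_n:=\eta^n_\infty,\qquad
\Lambda_n:=\{\eta^n\ot\zeta:\ \zeta\in\Om^e,\ \|\zeta\|\le s_n\},\qquad
f_n(\eta):=f(\eta)-\sum_{i<n}s_i|\eta_\infty-x_i|^2,
\]
they will satisfy $\Lambda_n\subset\Lambda_0$ and
\begin{equation}\label{induct}
f_n\le f_n(\eta^n)+s_n^3/16\quad\mbox{on }\Lambda_n .
\end{equation}
This holds for $n=0$. Given $\eta^n$, choose $\eta^{n+1}=\eta^n\ot\zeta^n\in\Lambda_n$ with
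\[
f_{n+1}(\eta^{n+1})\ge\max\Big\{f_{n+1}(\eta^n),\ \sup_{\Lambda_n}f_{n+1}-s_{n+1}^3/16\Big\}.
\]
By time-invariance we may take $\bar t(\zeta^n)\le2^{-n}$. Since $f_{n+1}(\eta^n)=f_n(\eta^n)$, the sequence $f_n(\eta^n)$ is nondecreasing, and
\[
s_n|x_{n+1}-x_n|^2=f_n(\eta^{n+1})-f_{n+1}(\eta^{n+1})\le f_n(\eta^{n+1})-f_n(\eta^n)\le s_n^3/16 .
\]
Thus $|x_{n+1}-x_n|\le s_n/4$. Hence $\Lambda_{n+1}\subset\Lambda_n$, and \eqref{induct} holds for $n+1$.

The paths $\eta^n$ are constant after time $2$ and converge uniformly. Their limit $\eta^*$ lies in every $\Lambda_n$, and $|\eta^*_\infty-x_n|\le s_n/2$. The functions $f_n$ decrease uniformly to a function $f_\infty$, so that $f_n(\eta^n)\uparrow f_\infty(\eta^*)$. Given $0<\|\zeta\|\le s/2$, take $n$ with $s_n/4<\|\zeta\|\le s_n/2$. Then $\eta^*\ot\zeta\in\Lambda_n$, and \eqref{induct} gives
\[
f_\infty(\eta^*\ot\zeta)\le f_n(\eta^*\ot\zeta)\le f_n(\eta^n)+s_n^3/16\le f_\infty(\eta^*)+4\|\zeta\|^3 .
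\]
Expanding the squares in $f-f_\infty$ yields the claim with $p:=2\sum_ns_n(\eta^*_\infty-x_n)$, and $|p|\le\sum_ns_n^2\le2s^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
It suffices to treat $u$, since $-v$ is a subsolution for the generator $-G(\om,-y,-q)$, which also satisfies Assumption \ref{assum}. Appending to $\eta$ the segment from $x$ to $x'$ shows that $U(x')\ge U(x)-\rho(|x-x'|)$, so $U$ is continuous.

Suppose that $U-\phi$ has a local maximum at $x_0\in O_r$. Let $s<r-|x_0|$ be so small that this is a maximum over $x_0+\ol O_s$. Choose $\eta$ with $\|\eta\|\le r$, $\eta_\infty=x_0$ and $u(\om\ot\eta)\ge U(x_0)-s^3/16$. For $\|\zeta\|\le s$,
\[
f(\zeta):=u(\om\ot\eta\ot\zeta)-\phi(x_0+\zeta_\infty)\le(U-\phi)(x_0+\zeta_\infty)\le(U-\phi)(x_0)\le f(\zero)+s^3/16 .
\]
Take $\eta^*$ and $p$ from Lemma \ref{lem:var}, and set
\[
\om^*:=\om\ot\eta\ot\eta^*\in\cQ,\qquad x^*:=x_0+\eta^*_\infty,\qquad
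\varphi(\zeta):=\phi(x^*+\zeta_\infty)+p\cdot\zeta_\infty+3s|\zeta_\infty|^2 .
\]
The conclusion of the lemma reads
\[
u(\om^*\ot\zeta)-\varphi(\zeta)\le u(\om^*)-\varphi(\zero)+4\|\zeta\|^3-s|\zeta_\infty|^2
\qquad\mbox{for }\|\zeta\|\le s/2 .
\]
By Lemma \ref{lem:est} (ii), if $\e$ is small enough, then for all $\Prob\in\cP^L$ and $\tau\le\ch_\e$,
\[
\E^\Prob\big[4\|B^\tau\|^3-s|B_\tau|^2\big]\le(4C\e-s/L)\,\E^\Prob\tau\le0 .
\]
Therefore $\varphi\in\ul\cA^Lu(\om^*)$, and $G(\om^*,u(\om^*),J\varphi(\zero))\ge0$. As $d^e(\om^*,\om)\le r$, it follows that
\[
G\big(\om,u(\om),\pa_x\phi(x^*)+p,\ \pa^2_{xx}\phi(x^*)+6sI_d\big)\ge-(1+L_0)\rho(r).
\]
We conclude by letting $s\to0$, so that $x^*\to x_0$ and $p\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

We use the following case of \cite[Theorem 3.3]{CIL}. Let $\mu>0$, and let $g:\R^d\times\Sym^d\to\R$ be continuous and nondecreasing in the matrix variable. If $U,V\in C(\ol O_r)$ are a viscosity subsolution and supersolution of $\mu w-g(\pa_xw,\pa^2_{xx}w)=0$ in $O_r$, and $U\le V$ on $\pa O_r$, then $U\le V$ on $\ol O_r$. It follows that
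\begin{equation}\label{strict}
g[U]\ge c_1,\quad g[V]\le c_2,\quad c_1>c_2
\qquad\Longrightarrow\qquad
\max_{\ol O_r}(U-V)=\max_{\pa O_r}(U-V).
\end{equation}
Indeed, add constants to $V$ and $g$ so that $\max_{\pa O_r}(U-V)=0$ and $c_2=-c_1$, and then take $\mu$ so small that $\mu|U|\le c_1$ and $\mu|V|\le c_1$.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Suppose that $m:=\sup_\cQ(u-v)>0$. Fix $r>0$ such that
\begin{equation}\label{choice}
2\rho(3r)<m/2\qquad\mbox{and}\qquad2(1+L_0)\rho(r)+\rho(2r)<\lambda(m/2),
\end{equation}
and define
\[
S:=\big\{(\om,\om')\in\cQ^2:\ \om_\infty=\om'_\infty,\ d^e(\om,\om')\le2r\big\},
\qquad m_r:=\sup_{(\om,\om')\in S}\big(u(\om)-v(\om')\big)\ge m .
\]
Given $0<\delta<m/(2r^2)$, choose $(\om,\om')\in S$ with $u(\om)-v(\om')>m_r-\delta r^2$. In particular, $u(\om)-v(\om')>m/2$.

\step1
We have $\ol O_r\subset Q^\om=Q^{\om'}$. Otherwise, continuing $\om$ along a segment to a nearest point of $\pa Q$ gives a path $\hat\om\in\pa\cQ$ with $d^e(\om,\hat\om)\le r$ and $d^e(\om',\hat\om)\le3r$. Since $u(\hat\om)\le v(\hat\om)$, this implies $u(\om)-v(\om')\le2\rho(3r)<m/2$, which is false.

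\step2
Let $U$ and $V$ be the functions of Proposition \ref{prop:proj}, for $u$ at $\om$ and for $v$ at $\om'$. If $\|\eta\|,\|\eta'\|\le r$ and $\eta_\infty=\eta'_\infty$, then $d^e(\eta,\eta')\le2r$, and so $(\om\ot\eta,\om'\ot\eta')\in S$ by Lemma \ref{lem:concat}. Hence $U-V\le m_r$ on $\ol O_r$. With $U_\delta(x):=U(x)-\delta|x|^2$, we get
\begin{equation}\label{interior}
(U_\delta-V)(0)\ge u(\om)-v(\om')>m_r-\delta r^2\ge\max_{\pa O_r}(U_\delta-V).
\end{equation}
On the other hand, let $g:=G(\om,u(\om),\cdot)$. By Assumption \ref{assum}, $g\le G(\om',v(\om'),\cdot)+\rho(2r)-\lambda(m/2)$. Proposition \ref{prop:proj} then gives
\[
g[U_\delta]\ge-(1+L_0)\rho(r)-C\delta,
\qquad
g[V]\le(1+L_0)\rho(r)+\rho(2r)-\lambda(m/2),
\]
where $C$ depends only on $L_0$, $r$ and $d$. By \eqref{choice}, the first bound exceeds the second when $\delta$ is small. Then \eqref{strict} contradicts \eqref{interior}.
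\end{proof}

\section{Existence}\label{sec:exist}

It is convenient to construct the solution on all of $\Om^e$. We extend $\xi$ to $\Om^e$, with the same bound $\|\xi\|_\infty$ and the same modulus $\rho$, by McShane's formula
$\xi(\om):=\|\xi\|_\infty\wedge\inf_{\om'\in\pa\cQ}\{\xi(\om')+\rho(d^e(\om,\om'))\}$.

\subsection{A monotone scheme}

Let $K$ be a countable dense subset of $K_{L_0}$. Splitting $\gamma-\gamma'$ into its positive and negative parts, we obtain from Assumption \ref{assum} (ii) and (iii) that
\begin{equation}\label{pucci}
G(\om,y,q)-G(\om,y,q')\le L_0|z-z'|+L_0\tr(\gamma-\gamma')^+-L_0^{-1}\tr(\gamma-\gamma')^-=\sup_{k\in K}k\cdot(q-q').
\end{equation}
For a bounded family $A=(A_k)_{k\in K}$ of real numbers, define
\[
F(\om,y,A):=\inf_{q\in\R^d\times\Sym^d}\Big\{G(\om,y,q)+\sup_{k\in K}(A_k-k\cdot q)\Big\}.
\]
We use only two properties of $F$. For every $q$,
\begin{gather}
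\inf_k(A_k-k\cdot q)\le F(\om,y,A)-G(\om,y,q)\le\sup_k(A_k-k\cdot q),\label{F1}\\
F(\om,y,A)-F(\om',y',A')\le\sup_{q'}\big(G(\om,y,q')-G(\om',y',q')\big)+\sup_k(A_k-A'_k).\label{F2}
\end{gather}
The lower bound in \eqref{F1} follows from \eqref{pucci}, because $\sup_k(A_k-k\cdot q')\ge\sup_kk\cdot(q-q')+\inf_k(A_k-k\cdot q)$ for every $q'$. The other two inequalities are immediate from the definition.

For $k=(b,a)\in K$, let $\E^k$ be the expectation under the law of $(bt+\sqrt{2a}\,W_t)_{t\ge0}$, where $W$ is a Brownian motion. For $h\in(0,1]$ and a bounded Borel function $f$ on $\Om^e$, set
\[
\Delta^h_kf(\om):=\frac{\E^k\big[f(\om\ot B^{\ch_h})\big]-f(\om)}{\E^k\ch_h},
\qquad\Delta^hf:=(\Delta^h_kf)_{k\in K}.
\]
The denominators are at least $c_h>0$, by Lemma \ref{lem:est} (iii) with $L=L_0$. The scheme is
\begin{equation}\label{scheme}
F\big(\om,u_h(\om),\Delta^hu_h(\om)\big)=h\,u_h(\om)\quad\mbox{if }\om_\infty\in Q,
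\qquad
u_h(\om)=\xi(\om)\quad\mbox{if }\om_\infty\notin Q .
\end{equation}

\begin{lem}\label{lem:fix}
For each $h\in(0,1]$, the scheme \eqref{scheme} has a bounded Borel solution $u_h$ on $\Om^e$.
\end{lem}

\begin{proof}
Let $\theta:=(L_0+c_h^{-1}+h)^{-1}$. Define $Tf:=f+\theta\big(F(\cdot,f,\Delta^hf)-hf\big)$ where $\om_\infty\in Q$, and $Tf:=\xi$ elsewhere. If $f$ is bounded and Borel, then $Tf$ is bounded by \eqref{F1}. It is also Borel, since the infimum in $F$ may be restricted to a countable dense set.

Let $N:=\|f-f'\|_\infty$, $\om_\infty\in Q$ and $\sigma:=(f-f')(\om)$. Then $\Delta^h_k(f-f')(\om)\le(N-\sigma)/c_h$. Since $G$ is nonincreasing and Lipschitz in $y$, we also have $G(\om,f(\om),q)-G(\om,f'(\om),q)\le L_0\sigma^-\le L_0(N-\sigma)$. By \eqref{F2},
\[
(Tf-Tf')(\om)\le\sigma+\theta(L_0+c_h^{-1})(N-\sigma)-\theta h\sigma=(1-\theta h)N .
\]
Thus $T$ is a contraction, and its fixed point solves \eqref{scheme}.
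\end{proof}

The steps of the scheme occur at the stopping times
\[
\tau_0:=0,\qquad\tau_{j+1}:=(\tau_j+h)\wedge\inf\{t\ge\tau_j:|B_t-B_{\tau_j}|\ge h\},
\]
which tend to infinity along every continuous path. The next lemma is a discrete Dynkin formula.

\begin{lem}\label{lem:dynkin}
Let $f$ be bounded and Borel, $\om\in\Om^e$, $q\in\R^d\times\Sym^d$ and $c\in\R$. Let $\tau$ be a stopping time which, when finite, equals one of the $\tau_j$, and which is integrable under every measure in $\cP^{L_0}$. Suppose that
\[
\sup_k\big(\Delta^h_kf(\om\ot B^{\tau_j})-k\cdot q\big)>c\qquad\mbox{whenever }\tau_j<\tau .
\]
Then there is $\Prob\in\cP^{L_0}$, with coefficients $k_t$, such that
\[
\E^\Prob\big[f(\om\ot B^\tau)\big]-f(\om)\ge\E^\Prob\int_0^\tau(k_t\cdot q+c)\,dt .
\]
\end{lem}

\begin{proof}
Enumerate $K$. Let $\kappa(\om')$ be the first $k$ with $\Delta^h_kf(\om')-k\cdot q>c$, or the first element of $K$ if there is none. This map is Borel. Given a Brownian motion $W$, solve $dB_t=b_t\,dt+\sqrt{2a_t}\,dW_t$ successively on the intervals $[\tau_j,\tau_{j+1})$, with the constant coefficients $k_t=(b_t,a_t):=\kappa(\om\ot B^{\tau_j})$. The coefficients are bounded, so the $\tau_j$ do not accumulate, and the law $\Prob$ of the solution belongs to $\cP^{L_0}$. On $\{\tau_j<\tau\}$, the strong Markov property of $W$ gives, with $k=k_{\tau_j}$,
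\begin{align*}
\E^\Prob\big[f(\om\ot B^{\tau_{j+1}})-f(\om\ot B^{\tau_j})\,\big|\,\cF_{\tau_j}\big]
&=\Delta^h_kf(\om\ot B^{\tau_j})\;\E^\Prob\big[\tau_{j+1}-\tau_j\,\big|\,\cF_{\tau_j}\big]\\
&\ge\E^\Prob\Big[\int_{\tau_j}^{\tau_{j+1}}(k_t\cdot q+c)\,dt\,\Big|\,\cF_{\tau_j}\Big].
\end{align*}
Summing over $j<n$ gives the claim for $\tau\wedge\tau_n$. Let $n\to\infty$ by dominated convergence.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{prop:reg}
There are a constant $M_0$ and a nondecreasing function $\hat\rho$ with $\hat\rho(0+)=0$ such that, for all $h\in(0,1]$ and $\om,\om'\in\Om^e$,
\[
|u_h(\om)|\le M_0\qquad\mbox{and}\qquad|u_h(\om)-u_h(\om')|\le\hat\rho\big(d^e(\om,\om')+h\big).
\]
\end{prop}

\begin{proof}
We prove in turn the bound, an estimate near the boundary, and the modulus.

\step1
Suppose that $m:=\sup u_h>\|\xi\|_\infty$. If $u_h(\om)$ is close to $m$, then $\om_\infty\in Q$ and $u_h(\om)>0$. By \eqref{scheme}, \eqref{F1} with $q=0$, and Assumption \ref{assum} (iv) applied on unit intervals,
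\[
0\le G(\om,u_h(\om),0)+\sup_k\Delta^h_ku_h(\om)\le C_0-\big(u_h(\om)-1\big)\lambda(1)+\frac{m-u_h(\om)}{c_h}.
\]
Letting $u_h(\om)\to m$ gives $m\le1+C_0/\lambda(1)$. The lower bound is symmetric, so we may take $M_0:=\|\xi\|_\infty+1+C_0/\lambda(1)$.

\step2
Let $\om_\infty\in Q$ be at distance $\delta$ from $\pa Q$, and let $\tau$ be the first $\tau_j$ with $B_{\tau_j}\notin Q^\om$. By convexity, there is a unit vector $\nu$ with $\nu\cdot x\le\delta$ on $Q^\om$. Up to time $\tau$, the process $B$ stays within distance $h$ of $Q^\om$. So Lemma \ref{lem:est} (iv), with $R=1+\operatorname{diam}Q$, and Lemma \ref{lem:est} (i) give
\[
\E^\Prob\tau\le C(\delta+h)\quad\mbox{and}\quad\E^\Prob\|B^\tau\|\le C\sqrt{\delta+h}\qquad\mbox{for all }\Prob\in\cP^{L_0}.
\]
By \eqref{scheme} and \eqref{F1} with $q=0$, at every path ending in $Q$ we have $\sup_k\Delta^h_k(\pm u_h)>-C_1$ for both signs, where $C_1:=1+C_0+(1+L_0)M_0$. Apply Lemma \ref{lem:dynkin} to $\pm u_h$, with $q=0$ and $c=-C_1$. Since $u_h=\xi$ at $\om\ot B^\tau$, we obtain measures $\Prob=\Prob_\pm$ with
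\[
\pm u_h(\om)\le\E^\Prob\big[\pm\xi(\om\ot B^\tau)+C_1\tau\big]\le\pm\xi(\om)+\E^\Prob\big[\rho(\|B^\tau\|)+C_1\tau\big].
\]
Put $\rho_1(t):=\rho(C\sqrt t)+CC_1t$. By Jensen's inequality, and trivially when $\om_\infty\notin Q$,
\begin{equation}\label{bdry}
|u_h(\om)-\xi(\om)|\le\rho_1\big(\operatorname{dist}(\om_\infty,\R^d\setminus Q)+h\big)\qquad\mbox{for all }\om\in\Om^e.
\end{equation}

\step3
Fix $\delta\ge0$, and let now $m:=\sup\{u_h(\om)-u_h(\om'):d^e(\om,\om')\le\delta\}$. If one path of such a pair ends outside $Q$, then \eqref{bdry} gives $u_h(\om)-u_h(\om')\le\rho(\delta)+2\rho_1(\delta+h)$. Suppose that $m$ exceeds this bound. If $\sigma:=u_h(\om)-u_h(\om')$ is close to $m$, then $\sigma>0$ and both paths end in $Q$. By Lemma \ref{lem:concat}, $u_h(\om\ot\eta)-u_h(\om'\ot\eta)\le m$ for every $\eta$. Hence \eqref{scheme} and \eqref{F2} give
\[
0\le h\sigma\le\rho(\delta)-\lambda(\sigma)+\frac{m-\sigma}{c_h}.
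\]
Letting $\sigma\to m$, we find $\lambda(m)\le\rho(\delta)$. The proposition follows with
\[
\hat\rho(t):=\rho(t)+2\rho_1(t)+\sup\{y\in[0,2M_0]:\lambda(y)\le\rho(t)\}.\qedhere
\]
\end{proof}

Choose a sequence $h\to0$ along which $u_h$ converges on a countable dense subset of $\Om^e$. From now on, $h$ belongs to this sequence. By Proposition \ref{prop:reg}, as in the Arzel\`a--Ascoli theorem, $u_h$ converges everywhere, and uniformly on compact sets, to a bounded uniformly continuous function $u$. Every path of $\pa\cQ$ ends outside $Q$, so $u=\xi$ on $\pa\cQ$.

\subsection{Viscosity property}

\begin{prop}\label{prop:visc}
For every $L\ge L_0$, the function $u$ is a $\cP^L$-viscosity solution of \eqref{ppde}.
\end{prop}

\begin{proof}
Let $\om\in\cQ$, $\varphi\in\ul\cA^Lu(\om)$ and $q:=J\varphi(\zero)$, and suppose that $G(\om,u(\om),q)=-3c<0$. Fix $r\le1/2$ so small that $\ol O_{2r}\subset Q^\om$, that \eqref{ito} and \eqref{test} hold up to time $\ch_{2r}$, and that
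\begin{equation}\label{small}
\rho(r)+L_0\hat\rho(2r)<c,
\qquad
|k\cdot(J\varphi(\eta)-q)|\le c\quad\mbox{for }k\in K_{L_0},\ \|\eta\|\le2r .
\end{equation}
For small $h\le r$, and every $\om'=\om\ot\eta$ with $\|\eta\|\le r$, we deduce from \eqref{F1}, \eqref{scheme} and Proposition \ref{prop:reg} that
\begin{align*}
\sup_k\big(\Delta^h_ku_h(\om')-k\cdot q\big)&\ge h\,u_h(\om')-G(\om',u_h(\om'),q)\\
&\ge3c-hM_0-\rho(r)-L_0\hat\rho(2r)-L_0|u_h-u|(\om)>2c .
\end{align*}
Let $\tau$ be the first $\tau_j$ with $\tau_j\ge\ch_r$. Since $h\le r$, we have $\ch_r\le\tau\le\ch_{2r}$. Lemma \ref{lem:dynkin} provides $\Prob_h\in\cP^{L_0}\subset\cP^L$ with
\[
\E^{\Prob_h}\big[u_h(\om\ot B^\tau)\big]-u_h(\om)\ge\E^{\Prob_h}\int_0^\tau(k_t\cdot q+2c)\,dt .
\]
On the other hand, \eqref{test}, \eqref{ito} and \eqref{small} give
\[
\E^{\Prob_h}\big[u(\om\ot B^\tau)\big]-u(\om)\le\E^{\Prob_h}\big[\varphi(B^\tau)\big]-\varphi(\zero)\le\E^{\Prob_h}\int_0^\tau(k_t\cdot q+c)\,dt .
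\]
Subtracting, we obtain
\begin{equation}\label{final}
c\,\E^{\Prob_h}\ch_r\le|u_h-u|(\om)+\E^{\Prob_h}\big[|u_h-u|(\om\ot B^\tau)\big].
\end{equation}
By Kolmogorov's criterion, the measures $\Prob_h$ are tight on $C([0,1],\R^d)$. The map $(t,\eta)\mapsto\om\ot\eta_{t\wedge\cdot}$ is continuous and $\tau\le1$, so the laws of $\om\ot B^\tau$ are tight on $\Om^e$. As $u_h\to u$ boundedly and uniformly on compact sets, the right side of \eqref{final} tends to $0$. This contradicts Lemma \ref{lem:est} (iii), so $u$ is a subsolution.

For the supersolution property, use the lower bound in \eqref{F1} in place of the upper one, and apply Lemma \ref{lem:dynkin} to $-u_h$ and $-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well}]
The restriction of $u$ to $\cQ\cup\pa\cQ$ is a solution with boundary value $\xi$, by Proposition \ref{prop:visc}. Uniqueness follows from Theorem \ref{thm:comp}.
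\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:concat}]
First, $d^e(\om,\om')\le\sup_t|\om_{\ell(t)}-\om'_{\ell'(t)}|$ for all continuous nondecreasing surjections $\ell,\ell'$ of $\R^+$. Indeed, adding $\e t/(1+t)$ turns them into bijections, and paths in $\Om^e$ are uniformly continuous. Now let $\ell_1,\ell_2$ be increasing bijections, and take $t_0$ with $\ell_1(t_0)\ge\bar t(\om)$ and $t_0\ge\bar t(\om')$. Put
\[
\ell(t):=\big(\ell_1(t)\wedge\bar t(\om)\big)+\ell_2\big((t-t_0)^+\big),
\qquad
\ell'(t):=\big(t\wedge\bar t(\om')\big)+(t-t_0)^+ .
\]
Then $(\om\ot\eta)_{\ell(t)}-(\om'\ot\eta')_{\ell'(t)}$ equals $\om_{\ell_1(t)}-\om'_t$ for $t\le t_0$, and equals $\om_\infty-\om'_\infty+\eta_{\ell_2(t-t_0)}-\eta'_{t-t_0}$ for $t\ge t_0$. It remains to take the infimum over $\ell_1$ and $\ell_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:est}]
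We have $\|B^\tau\|\le L\tau+\|M^\tau\|$, and $\E^\Prob\|M^\tau\|^2\le8dL\,\E^\Prob\tau$ by Doob's inequality. This gives (i), and also the upper bound in (ii), where $\tau\le1$. For the lower bound, It\^o's formula gives
\[
\E^\Prob|B_\tau|^2=2\,\E^\Prob\int_0^\tau(B_t\cdot b_t+\tr a_t)\,dt\ge2(L^{-1}-L\e)\,\E^\Prob\tau\ge L^{-1}\E^\Prob\tau .
\]
In (iii) we may assume that $\e$ is small. Take expectations in $1\le\ch_\e/\e+|B_{\ch_\e}|^2/\e^2$ and use (ii).

For (iv), let $\mu:=2L^2$. Up to time $\tau$, the drift of $e^{\mu\nu\cdot B}$ is at least $(\mu^2/L-\mu L)e^{-\mu R}=2L^3e^{-\mu R}$. Hence
\[
2L^3e^{-\mu R}\,\E^\Prob[\tau\wedge n]\le e^{\mu\delta}-1\le\mu e^{\mu R}\delta\qquad\mbox{for every }n.\qedhere
\]
\end{proof}

\end{document}
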